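\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Risk}{\operatorname{Risk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ec}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
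\renewcommand{\theassumption}{A-\arabic{assumption}}

\title{The exact efficiency bound for source localization\\ in large sensor networks with many sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A uniform linear array of $M$ sensors collects $N$ snapshots
\[
y_n=A(\theta)s_n+v_n,\qquad n=1,\dots,N,
\]
where
\begin{itemize}
\item $\theta=(\theta_1,\dots,\theta_K)$ lists the unknown directions of $K$ sources, and $A(\theta)$ has columns $a(\theta_k)$, with $a(\omega)=M^{-1/2}(1,e^{i\omega},\dots,e^{i(M-1)\omega})^T$;
\item the signals $s_n\in\mathbb C^K$ are deterministic and unknown;
\item the noise vectors $v_n$ are independent with law $\mathcal{CN}(0,\sigma^2I)$.
\end{itemize}
Dividing the data matrix by $\sqrt N$ gives the information plus noise model $\Sigma=B+W$, with $B=A(\theta)S$. We ask how accurately $\theta$ can be estimated when $M$, $N$ and $K$ are all of the same order.

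For fixed $M$ and $N\to\infty$, the benchmark is the stochastic Cram\'er--Rao bound, which weighted subspace fitting attains \cite{SN,VO}. For $M$ comparable to $N$, Mestre and Lagunas \cite{ML} introduced the G-MUSIC estimator, and Vallet, Loubaton and Mestre \cite{VLM} adapted it to deterministic signals. Hachem, Loubaton, Mestre, Najim and Vallet \cite{source} proved that it estimates the pseudo-spectrum uniformly. For fixed $K$ and fixed angles, they deduced that the angular errors are $o(1/N)$. Their results require the signal eigenvalues of $\Sigma\Sigma^*$ to separate from the noise eigenvalues. For fixed $K$, this means that the positive eigenvalues of $BB^*$ exceed $\sigma^2\sqrt{M/N}$.

Later work gave central limit theorems for G-MUSIC, including sources a beamwidth apart \cite{HLMNV,VML}, and a correction of ESPRIT \cite{Wang}. The separation condition can be relaxed by Toeplitz rectification if the sources are uncorrelated \cite{VL}, by beamspace processing \cite{beam}, or by spatial smoothing \cite{PLV}. Non-asymptotic bounds, up to constants, are known for MUSIC and ESPRIT, even far below the beamwidth \cite{LZGL,HL}. These papers analyze particular algorithms. To our knowledge, the best achievable error has not been determined when $K$ is proportional to $N$. The classical theory does not apply there, because even the covariance of the sources has about $N^2$ unknown entries, as many as there are observations.

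This paper determines that error. The signals may be correlated in any way that keeps the positive eigenvalues of $BB^*$ bounded away from $0$ and $\infty$. No eigenvalue separation is assumed. Our main result, Theorem \ref{th:main}, gives the local minimax mean square error of each angle, with its exact constant, and a single polynomial-time estimator that attains it. Let $\Pi$ be the projector on the noise subspace and $D$ the matrix with columns $a'(\theta_l)/M$. The bound has the form
\begin{equation}\label{eq:form}
\frac{\sigma^2}{2NM^2}\Big[\big(\Re\,[(D^*\Pi D)\odot\Lambda^T]\big)^{-1}\Big]_{kk},
\end{equation}
where $\Lambda$ is the part of the source covariance recovered by an optimal matrix denoiser. We evaluate $\Lambda$ in Theorem \ref{th:formula}.
\begin{itemize}
\item If $K/N\to0$, then \eqref{eq:form} is the stochastic Cram\'er--Rao bound.
\item If $K/N\to\kappa\in(0,1)$ and the eigenvectors of $BB^*$ are generic, then $\Lambda=\rho\,(A^*A)^{-1}$, with
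\begin{equation}\label{eq:rho}
\rho=\int x\,d\mu(x)-\sigma^2+\sigma^4\left[(1-\kappa)^2\int\frac{d\nu(x)}{x}+\kappa^2\int x\,|m(x)|^2\,d\nu(x)\right].
\end{equation}
Here $\mu$ is the limiting law of the positive eigenvalues of $BB^*$, $\nu$ is the associated information plus noise law of ratio $\kappa$, and $m$ is the Stieltjes transform of $\nu$.
\item For Gaussian sources in the second regime, the minimax error is strictly larger than the stochastic Cram\'er--Rao bound, unless the population spectrum is a point mass (Proposition \ref{prop:gap}).
\end{itemize}
As a preliminary, Theorem \ref{th:pilot} shows that all $K$ angles, and $\Pi$ in spectral norm, can be estimated consistently as soon as the positive eigenvalues of $BB^*$ are much larger than $\sigma^2\sqrt{\log N/N}$. This order is optimal.

The main difficulty is to show that the optimal denoiser can be learned from the data, whatever the signals are (Proposition \ref{prop:denoise}). For fully rotation invariant priors, that denoiser and its error were obtained in \cite{Troiani,PM}, and polynomial denoisers were studied in \cite{Sem}. The number $\int x\,d\mu-\rho$ is the error found in those works. Our prior is only partly invariant, because the sources near the one of interest must keep their actual powers and correlations. We treat it by a convexity argument that needs no limiting spectrum. The use of invariant priors to remove incidental parameters is classical; see for example \cite{CM}. We take $K$ and $\sigma^2$ as known, as in \cite{source}, and we do not treat angular spacings $o(1/M)$.

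Section \ref{sec:background} contains the assumptions and some facts on the array. Section \ref{sec:pilot} treats consistency. The efficiency bound is stated and proved in Section \ref{sec:main} and evaluated in Section \ref{sec:formula}.

\subsection{General notations and useful results}

\begin{itemize}
\item $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm, $\langle X,Y\rangle=\Re\Tr X^*Y$ and $\tr=N^{-1}\Tr$. The sign $\odot$ is the entrywise product, $\preceq$ the order on Hermitian matrices, and $A^+=(A^*A)^{-1}A^*$.
\item $c$ and $C$ are positive constants that depend only on the constants in the assumptions. Statements are meant for $N$ large enough.
\item Distances between angles are taken on the circle. Sources are numbered in cyclic order, and $|j-l|$ is the cyclic distance between indices.
\item Large sieve \cite{MV,Moitra}: if the angles are $\Delta$-separated, the squared singular values of the matrix $(e^{it\theta_l})_{0\le t<M,\,l\le K}$ lie within $2\pi/\Delta+1$ of $M$.
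\item Gaussian series \cite{Tropp}: a centered Gaussian $d\times d$ matrix $Z$ satisfies $\mathbb P(\|Z\|>t)\le2d\,e^{-t^2/2v}$, where $v=\max(\|\E ZZ^*\|,\|\E Z^*Z\|)$.
\item Van Trees inequality \cite{GL}: if a smooth family of densities indexed by $t\in[-T,T]$ has Fisher information at most $I$, then every estimator of $t$, randomized or not, has maximal mean square error at least $(I+\pi^2/T^2)^{-1}$.
\item We use freely the Gaussian Poincar\'e inequality, Bernstein's inequality for Gaussian quadratic forms, and the standard bounds $\mathbb P(\|W\|>C\sigma)\le e^{-cN}$ and $(\E\|W\|^p)^{1/p}\le C\sigma$ for $p\le N$, valid under \ref{A1} and \ref{A4} below.
\end{itemize}

\section{Background on the model and on the array geometry}\label{sec:background}

\subsection{Assumptions}

The quantities $M,K,\theta,B$ depend on $N$. We call $(\theta,B)$ a \emph{scene} and write $A=A(\theta)$.

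\begin{assumption}\label{A1}
The ratio $M/N$ stays in a compact subset of $(0,\infty)$.
\end{assumption}
\begin{assumption}\label{A2}
There are $\epsilon\in(0,1/2)$ and $\alpha>0$ such that the matrix $A_0$ formed by the first $M_0=\lfloor(1-\epsilon)M\rfloor$ rows of $A$ satisfies $\|A_0x\|\ge\alpha\|x\|$ for all $x$.
\end{assumption}
\begin{assumption}\label{A3}
The matrix $B=AS$ is deterministic, has rank $K$, and satisfies $\|B\|^2\le b$. Its smallest positive squared singular value is denoted $\lambda_N$.
\end{assumption}
\begin{assumption}\label{A4}
The entries of $W$ are independent with law $\mathcal{CN}(0,\sigma^2/N)$.
\end{assumption}

By the large sieve, \ref{A2} holds whenever the spacings are at least $2\pi(1+\epsilon')/M$ for some fixed $\epsilon'>0$. Thus $K/M$ may be arbitrarily close to $1$. It also holds for bounded $K$ and spacings at least $\Delta/M$, for any fixed $\Delta>0$, because distinct exponentials on an interval are linearly independent. This covers the scenarios of \cite{source,VML}.

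\subsection{Some useful evaluations}

Let $\Pi=I-AA^+$, $\mathsf T=\diag(t/M)_{0\le t<M}$, $D=i\mathsf TA$ and $\Gamma=D^*\Pi D$. Put $n=\lfloor\epsilon M/2\rfloor$ and $M_\flat=M-n+1$. Let $a_\flat$ and $A_\flat$ consist of the first $M_\flat$ rows of $a$ and $A$, and let $\Pi_\flat=I-A_\flat A_\flat^+$.

\begin{lemma}\label{le:geom}
Under \ref{A2}, the following hold.
\begin{enumerate}
\item[(a)] $M|\theta_j-\theta_l|\ge\alpha|j-l|$ and $\|D\|\le\|A\|\le C$.
\item[(b)] If $\|h\|_\infty\le1$, then $\|A(\theta+h/M)-A-D\diag(h)\|\le C\|h\|_\infty^2$.
\item[(c)] With $\delta(\omega)=M\min_l|\omega-\theta_l|$, we have $c\min(1,\delta(\omega))\le\|\Pi_\flat a_\flat(\omega)\|\le\delta(\omega)$. Moreover $\Gamma_{ll}\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $a$ is $M$-Lipschitz, and $\|a(\theta_j)-a(\theta_l)\|\ge\alpha$ for $j\neq l$. This and the large sieve give (a), and the Lipschitz bound also gives the upper bound in (c). Part (b) follows from $A(\theta+h/M)=\sum_p(i\mathsf T)^pA\diag(h)^p/p!$.

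For the lower bound in (c) we use Haraux's filter \cite{Haraux}. Let $u=a_\flat(\omega)-A_\flat x$ and $\phi(\xi)=n^{-1}\sum_{s<n}e^{is\xi}$, so that $|1-\phi(\xi)|\ge c\min(1,n|\xi|)$ for $|\xi|\le\pi$. For $0\le t<M_0$,
\[
u_t-\frac1n\sum_{s<n}e^{-is\omega}u_{t+s}=-M^{-1/2}\sum_lx_l\big(1-\phi(\theta_l-\omega)\big)e^{it\theta_l}.
\]
Hence $c\min(1,\delta(\omega))\|x\|\le\|u\|$ by \ref{A2}. Also $\|u\|\ge1/2-C\|x\|$. Together these give the lower bound. Finally $\|\Pi a(\omega)\|\ge\|\Pi_\flat a_\flat(\omega)\|$, and letting $\omega\to\theta_l$ gives $\Gamma_{ll}\ge c$.
\end{proof}

By (b), angles within $o(1/M)$ of $\theta$ satisfy \ref{A2} with $\alpha/2$ in place of $\alpha$. We use this without further mention, and run the algorithms below with the smaller constant.

Fix an index $k$ and let $\Lc_r=\{l:|l-k|\le r\}$. For a Hermitian matrix $\Lambda$ indexed by $\Lc_r$, define the real symmetric matrix
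\[
\Jc(\Lambda)=\big(\Re\,\Gamma_{lj}\Lambda_{jl}\big)_{l,j\in\Lc_r}.
\]
For real $u$ we have $u^T\Jc(FF^*)u=\|\sum_lu_l\,\Pi De_l\,e_l^TF\|_F^2$. So $\Jc$ is linear and monotone, and $cI\preceq\Jc(I)\preceq CI$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{le:decay}
Under \ref{A2}, there is $\gamma\in(0,1/8]$ such that $\sum_l|\Gamma_{jl}|^2(1+|j-l|)^{2\gamma}\le C$ for all $j$.
\end{lemma}

\begin{lemma}\label{le:inverse}
Assume \ref{A2}. Let $\Lambda$ be indexed by $\Lc_R$, with $cI\preceq\Lambda\preceq CI$, and let $u=\Jc(\Lambda)^{-1}e_k$. Then, with constants independent of $R$,
\[
\sum_l|u_l|(1+|l-k|)^\gamma\le C,\qquad 0\le u_k-[\Jc(\Lambda_{\Lc_r})^{-1}]_{kk}\le Cr^{-2\gamma}\quad(1\le r\le R),
\]
where $\Lambda_{\Lc_r}$ is the principal submatrix on $\Lc_r$.
\end{lemma}

\section{Uniform consistency without eigenvalue separation}\label{sec:pilot}

Our preliminary estimator is MUSIC with spatial smoothing \cite{SWK,PLV}, using a number of subarrays proportional to $M$. Let $J_s$ select the coordinates $s,\dots,s+M_\flat-1$, and put $\Sc(H)=n^{-1}\sum_{s<n}J_sHJ_s^*$. Let $\hat\Pi_\flat$ project on the complement of the $K$ leading eigenvectors of $\Sc(\Sigma\Sigma^*)$. On a grid of mesh at most $1/(MN)$, choose $K$ points one after another. Each minimizes $\|\hat\Pi_\flat a_\flat(\omega)\|$ among the grid points at distance at least $\alpha/(2M)$ from the earlier choices. Call the result $\tilde\theta$, and let $\tilde\Pi$ be the associated noise projector.

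\begin{theorem}\label{th:pilot}
Assume \ref{A1} to \ref{A4}, and put
\[
\delta_N=\frac{\sigma^2+\sigma\|B\|}{\lambda_N}\sqrt{\frac{\log N}{N}}+\frac1N .
\]
(i) There are $c,C$, independent of $\sigma$ and $b$, such that if $\delta_N\le c$, then with probability at least $1-N^{-10}$, after relabelling,
\[
M\max_l|\tilde\theta_l-\theta_l|+\|\tilde\Pi-\Pi\|\le C\delta_N .
\]
(ii) Let $K\le\min(M_0,N)/2$ and $N\lambda_N^2\le\frac18\sigma^4\log M$. For every estimator there is a scene, satisfying \ref{A2} with $\alpha=1/2$ and with all positive eigenvalues of $BB^*$ equal to $\lambda_N$, in which some angle is missed by at least $\pi/M$ with probability at least $1/2$.
\end{theorem}

In particular, if $N\lambda_N^2/\log N\to\infty$, then almost surely the pseudo-spectrum $a(\omega)^*\Pi a(\omega)$ is estimated uniformly in $\omega$, and all $K$ angular errors are $o(1/N)$.

\begin{proof}
(i) Let $Z=\Sc(BW^*)$. Since $\Tr J_s^*J_{s'}=M_\flat\mathbf 1_{s=s'}$, we have $\E ZZ^*=\frac{\sigma^2M_\flat}{Nn}\Sc(BB^*)$ and
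\[
\E\|Zx\|^2=\frac{\sigma^2}{N}\sum_t\Big\|\frac1n\sum_s(J_s^*x)_tJ_sB\Big\|_F^2\le\frac{\sigma^2M_\flat}{Nn}\|B\|^2\|x\|^2 .
\]
So for $p=\log N$, the $L^p$ norm of $\|Z\|$ is at most $C\sigma\|B\|\sqrt{\log N/N}$. This holds for any deterministic $M\times N$ matrix $B$.

Let $W'$ be an independent copy of $W$. The matrices $W_\pm=(W\pm W')/\sqrt2$ are independent copies of $W$, and $WW^*-W'W'^*=W_+W_-^*+W_-W_+^*$. By Jensen's inequality, the $L^p$ norm of $\|\Sc(WW^*)-\sigma^2I\|$ is at most twice that of $\|\Sc(W_+W_-^*)\|$. Conditioning on $W_+$ bounds this by $C\sigma^2\sqrt{\log N/N}$. Markov's inequality now gives, with the stated probability,
\[
\|\Sc(\Sigma\Sigma^*)-\sigma^2I-\Sc(BB^*)\|\le C\lambda_N\delta_N .
\]

With $Z_\theta=\diag(e^{i\theta_l})$, we have $J_sA=A_\flat Z_\theta^s$. Hence $\Sc(BB^*)=A_\flat\big(n^{-1}\sum_sZ_\theta^sSS^*Z_\theta^{-s}\big)A_\flat^*$. As $SS^*\succeq\lambda_N(A^*A)^{-1}\succeq c\lambda_NI$, this matrix has the same range as $A_\flat$, and its $K$-th eigenvalue is at least $c\lambda_N$. The Davis--Kahan theorem yields $\|\hat\Pi_\flat-\Pi_\flat\|\le C\delta_N$.

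Suppose that the points chosen so far lie within $C\delta_N/M\le\alpha/(8M)$ of distinct true angles. The grid point nearest to an unused true angle is then admissible, and the criterion there is $O(\delta_N)$. By Lemma \ref{le:geom}(c), the next choice lies within $C\delta_N/M$ of a true angle. The exclusion rule forces that angle to be unused. This proves the bound on the angles, and Lemma \ref{le:geom}(b) gives the bound on $\tilde\Pi$.

(ii) Place the sources on the grid $2\pi\mathbb Z/M_0$. Fix $K-1$ of them, and let the last occupy any of the remaining positions $j$, of which there are at least $M/8$. Take $B=\sqrt{\lambda_N}\,(U_0V_0+u_jv^*)$, defined as follows. The columns of $U_0$ are an orthonormal basis for the fixed steering vectors, and $u_j$ completes it to a basis for all $K$. The matrix $V_0$ has orthonormal rows, and $v$ is uniform among the unit vectors with $V_0v=0$.

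Let $Q_j$ be the resulting law of $\Sigma$, and $Q$ the law without the term $u_jv^*$. With $v'$ an independent copy of $v$,
\[
\mathrm{KL}(Q_j\|Q)\le\log\E_Q\Big(\frac{dQ_j}{dQ}\Big)^2=\log\E\,e^{2N\lambda_N\Re v^*v'/\sigma^2}\le\frac{N^2\lambda_N^2}{\sigma^4(N-K+1)}\le\frac{\log M}{4}.
\]
Errors smaller than $\pi/M$ would identify $j$, so Fano's inequality concludes.
\end{proof}

\section{Statement and proof of the efficiency bound}\label{sec:main}

From now on the signal to noise ratio is bounded below, by an arbitrarily small constant.

\begin{assumption}\label{A5}
There is $\lambda>0$ such that $\lambda_N\ge\lambda$.
\end{assumption}

Fix a sequence of scenes $(\theta,B)$ and of indices $k=k(N)$. Given $r\ge1$, call the sources in $\Lc_r$ \emph{near} and the others \emph{distant}. Let $P_r$ project on the span of the distant steering vectors. Let $A_r^+$ and $S_r$ consist of the near rows of $A^+$ and $S$, so that $A_r^+P_r=0$. Define the orbit
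\[
\Oc_r=\{UBV:\ U,V\text{ unitary},\ Ux=x\text{ whenever }P_rx=0\}.
\]
All members of $\Oc_r$ have the singular values of $B$, and all give the near sources the empirical covariance $S_rS_r^*$. They differ in the waveforms and in how the distant sources are mixed. The orbit shrinks as $r$ grows.

The local class $\Cc_r=\Cc_r(\theta,B)$ consists of the scenes $(\theta',B')$ such that $B'$ has the same singular values as $B$, and
\[
M\|\theta'-\theta\|_\infty\le N^{-1/3},\qquad\dist(B',\Oc_r)\le N^{-1/4}\ \text{ in spectral norm}.
\]
The risk of an estimator $\check\theta_k$ at such a scene is $\Risk(\check\theta_k)=NM^2\,\E|\check\theta_k-\theta_k'|^2$.

Draw $B^\circ$ from $\Oc_r$ by taking $U$ and $V$ independent and Haar distributed, independently of $W$. Put
\begin{equation}\label{eq:v}
F=\E[B^\circ\mid B^\circ+W],\qquad\Lambda_{N,r}=\E\,[A_r^+FF^*A_r^{+*}],\qquad v_{N,r}=\frac{\sigma^2}{2}\,[\Jc(\Lambda_{N,r})^{-1}]_{kk}.
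\end{equation}
The error matrix of the posterior mean $A_r^+F$ is $S_rS_r^*-\Lambda_{N,r}$. Comparing it with that of the estimator $tA_r^+(B^\circ+W)$ gives
\begin{equation}\label{eq:linear}
\Lambda_{N,r}\succeq(2t-t^2)S_rS_r^*-t^2\sigma^2A_r^+A_r^{+*}.
\end{equation}
Taking $t$ small shows that $cI\preceq\Lambda_{N,r}\preceq CI$. Hence $c\le v_{N,r}\le C$, uniformly in $r$.

We now define the estimator. It does not depend on $r$ or $B$. The centre $\theta$ of the class serves only to decide which output is labelled $k$. Put
\[
R=\lfloor N^{1/20}\rfloor,\qquad d=\lfloor\log\log N\rfloor,\qquad\sigma_*^2=\sigma^2(1+1/\log N).
\]
\begin{enumerate}
\item Simulate an independent copy $W'$ of $W$, and form $\Sigma^{(1)}=\Sigma+\sqrt{\log N}\,W'$ and $\Sigma^{(2)}=\Sigma-W'/\sqrt{\log N}$. These matrices are independent, with noise levels $\sigma^2(1+\log N)$ and $\sigma_*^2$. This is Gaussian data fission \cite{fission}.
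\item Compute $\tilde\theta$ from $\Sigma^{(1)}$ as in Section \ref{sec:pilot}. A tilde marks quantities evaluated at $\tilde\theta$.
\item Put $X=\tilde A_R^+\Sigma^{(2)}$, $G=\Sigma^{(2)*}\tilde P_R\Sigma^{(2)}$ and $\tilde\Omega=\tilde A_R^+\tilde A_R^{+*}$. Stack $X,XG,\dots,XG^d$ vertically into a matrix $\Phi$. Let $\Phi^\dagger$ be its pseudo-inverse after discarding the singular values below $N^{-1/8}$. Estimate the waveforms of the sources in $\Lc_R$ by
\[
\hat S=\Psi\,\Phi^{\dagger*},\qquad\Psi=X\Phi^*-\sigma_*^2\big[\tr(G^0)\tilde\Omega,\ \dots,\ \tr(G^d)\tilde\Omega\big].
\]
\item With $\hat J=\tilde\Jc(\hat S\hat S^*)$ and $g_l=\Re\,[\tilde D^*\tilde\Pi\Sigma^{(2)}\hat S^*]_{ll}$ for $l\in\Lc_R$, set
\[
\hat\theta_k=\tilde\theta_k+M^{-1}[\hat J^{-1}g]_k,\qquad\hat v=\tfrac{\sigma^2}{2}[\hat J^{-1}]_{kk}.
\]
If $\hat J$ is singular, keep $\tilde\theta_k$.
\end{enumerate}
All steps take polynomial time. The values of $R$ and $d$ are chosen for the proof and are not tuned for finite samples.

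\begin{theorem}\label{th:main}
Assume \ref{A1} to \ref{A5}. For every fixed $r\ge1$,
\begin{align}
\liminf_{N\to\infty}\Big(\inf_{\check\theta_k}\ \sup_{\Cc_r}\Risk(\check\theta_k)-v_{N,r}\Big)&\ge0,\label{eq:lower}\\
\limsup_{N\to\infty}\Big(\sup_{\Cc_r}\Risk(\hat\theta_k)-v_{N,r}\Big)&\le Cr^{-2\gamma},\label{eq:upper}
\end{align}
where the infimum is over all randomized estimators and $C$ does not depend on $r$. Moreover, under $(\theta,B)$,
\[
M\sqrt{N/\hat v}\;(\hat\theta_k-\theta_k)\ \longrightarrow\ \mathcal N(0,1)\quad\text{in distribution}.
\]
\end{theorem}

The radius $r$ disappears when the signals are constrained only through their eigenvalues.

\begin{corollary}
Let $\theta$ satisfy \ref{A2}, assume \ref{A1} and \ref{A4}, and let $K\le N$. Let $\Cc$ consist of all scenes with $M\|\theta'-\theta\|_\infty\le N^{-1/3}$ for which the positive spectrum of $B'B'^*$ lies in a prescribed nonempty subset of $[\lambda,b]^K$. Then
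\[
\sup_{\Cc}\Risk(\hat\theta_k)\Big/\inf_{\check\theta_k}\sup_{\Cc}\Risk(\check\theta_k)\longrightarrow1 .
\]
\end{corollary}
\begin{proof}
Take scenes $(\theta',B')\in\Cc$ that are within $o(1)$ of the worst risk for $\hat\theta_k$. A unitary matrix within $CN^{-1/3}$ of $I$ maps $\ran A(\theta')$ onto $\ran A$. Let $B$ be the image of $B'$. Then $(\theta',B')\in\Cc_r(\theta,B)\subset\Cc$. Apply \eqref{eq:lower} and \eqref{eq:upper}, and let $r\to\infty$.
\end{proof}

The proof of Theorem \ref{th:main} has three parts. We first show that a polynomial denoiser is as good as the posterior mean. We then prove \eqref{eq:lower}, and finally analyze $\hat\theta_k$.

\subsection{Polynomial approximation of the posterior mean}

\begin{proposition}\label{prop:denoise}
Fix $r$ and $\eta>0$. There are $d_0$ and $C_0$, independent of $N$, and deterministic matrices $H_0,\dots,H_{d_0}$ of norm at most $C_0$, with the following property. For $B^\circ\in\Oc_r$ and $\Sigma=B^\circ+W$, put
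\[
\Ec=A_r^+B^\circ-\sum_{p\le d_0}H_p\,A_r^+\Sigma\,(\Sigma^*P_r\Sigma)^p .
\]
Then the law of $\Ec\Ec^*$ does not depend on $B^\circ$, $\Ec\Ec^*-\E\Ec\Ec^*\to0$ in probability, and for $N$ large enough
\[
\E\,\Ec\Ec^*\preceq S_rS_r^*-\Lambda_{N,r}+\eta I .
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $r$. Let $\Omega=A_r^+A_r^{+*}$ and $U_1=A_r^{+*}\Omega^{-1/2}$, and let $U_2$ be an orthonormal basis of $\ran P_r$. Then $(U_1,U_2)$ is an orthonormal basis of $\ran A$. Take $B^\circ$ random as in \eqref{eq:v}. Write $X_i,B_i,W_i,F_i$ for the products of $U_i^*$ with $\Sigma,B^\circ,W,F$. In this proof $X$ and $F$ denote the two blocks stacked, and $G=X_2^*X_2=\Sigma^*P_r\Sigma$. Since $A_r^+=\Omega^{1/2}U_1^*$ and $\Omega^{\pm1}$ are bounded, it suffices to estimate $B_1$. Note that $\|F\|\le\sqrt b$, and that $X_1$ has at most $2r+1$ rows.

\emph{Step 1: an extremal property.} The function
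\[
\varphi(X)=\log\E\exp\big(2N\sigma^{-2}\langle(U_1,U_2)^*B^\circ,X\rangle\big),
\]
where the expectation is over $B^\circ$ only, is convex. Its gradient is $2N\sigma^{-2}F$, because $\|B^\circ\|_F$ is constant. It is invariant under $X\mapsto\diag(I,O)XV$ for unitary $O$ and $V$. Therefore
\begin{equation}\label{eq:extremal}
\langle F,\ X-\diag(I,O)XV\rangle\ge0\qquad\text{for all unitary }O,V.
\end{equation}
Differentiating at $O=I$, $V=I$ shows that $X^*F$ and $F_2X_2^*$ are Hermitian.

Pass to the singular bases of $X_2$, so that $X_2=(s\ \ 0)$ with $s=\diag(s_j)$ decreasing. Put $s_j=0$ for the remaining columns. Let $Y$ be the leading square block of $F_2$, and $Y_h=(Y+Y^*)/2$. Then $Ys=sY^*$. On the leading square block it follows that
\begin{equation}\label{eq:comm}
X_1^*F_1-F_1^*X_1=Y^*s-sY=2(Y_hs-sY_h).
\end{equation}

Given $(B^\circ,X_2)$, the matrix $W_1$ still has independent Gaussian entries in the new basis. A subscript $I$ will select a set of columns. By a union bound, with probability tending to one, $\|X\|\le C$ and
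\begin{equation}\label{eq:noise}
\big\|W_{1,I}W_{1,I}^*-\sigma^2\tfrac{|I|}{N}\mathrm{Id}\big\|+\|W_{1,I}B_{1,I}^*\|\le N^{-1/3}\quad\text{for all intervals of indices }I .
\end{equation}
We work on this event in Steps 2 to 4.

\emph{Step 2: $Y_h$ is nearly scalar on most spectral windows.} Fix a small $\delta>0$ and an offset $t\in[\delta,2\delta]$. Cut $[0,\infty)$ at the points $t,t+\delta,t+2\delta,\dots$, and group the columns according to the window that contains $s_j$. Let $I_0$ correspond to $[0,t)$. Let $I_1,\dots,I_\ell$ be the other nonempty groups, with left endpoints $t_1<\dots<t_\ell$. Then $\ell\le C/\delta$. For $i\ge1$, let $\beta_i^-\le\beta_i^+$ be the extreme eigenvalues of the $I_i\times I_i$ block of $Y_h$. Put $\varpi_i=\|X_{1,I_i}\|_F^2+\|F_{1,I_i}\|_F^2$, so that $\sum_i\varpi_i\le C$.

Let $1\le i<j\le\ell$. Take unit eigenvectors $\xi$ for $\beta_i^+$ and $\xi'$ for $\beta_j^-$, supported on $I_i$ and $I_j$. The reflection $O=\mathrm{Id}-(\xi-\xi')(\xi-\xi')^*$ exchanges them. We apply \eqref{eq:extremal} with this $O$ and $V=\diag(O,\mathrm{Id})$.

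The first block contributes at most $\|F_1(\xi-\xi')\|\,\|X_1(\xi-\xi')\|\le\varpi_i+\varpi_j$. The second contributes $\Tr Y_h(s-OsO)$. Let $s^0$ be $s$ with its entries on $I_i$ and $I_j$ replaced by $t_i$ and $t_j$. Then
\[
s^0-Os^0O=(t_j-t_i)(\xi'\xi'^*-\xi\xi^*),
\]
while $(s-s^0)-O(s-s^0)O$ has rank at most $2$ and norm at most $2\delta$. Hence
\[
(t_j-t_i)(\beta_i^+-\beta_j^-)\le C\delta+\varpi_i+\varpi_j .
\]
Take $j=i+q$ with $q=\lceil\delta^{-1/2}\rceil$, so that $t_j-t_i\ge q\delta$, and sum over $i$. Since $|\beta_i^\pm|\le\sqrt b$, we obtain
\begin{equation}\label{eq:osc}
\sum_{i=1}^\ell(\beta_i^+-\beta_i^-)\le\frac{C}{q\delta}+Cq\le C\delta^{-1/2}.
\end{equation}

Put $\Delta_i=X_{1,I_i}^*F_{1,I_i}-F_{1,I_i}^*X_{1,I_i}$. Subtracting scalars from $Y_h$ and $s$ in \eqref{eq:comm} gives $\|\Delta_i\|\le\delta(\beta_i^+-\beta_i^-)$ for $i\ge1$. Also $\|\Delta_0\|\le C\delta$, because $X^*F$ is Hermitian and $\|X_{2,I_0}\|\le2\delta$. By \eqref{eq:osc},
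\begin{equation}\label{eq:Delta}
\sum_{i=0}^\ell\|\Delta_i\|^2\le C\delta^{3/2}.
\end{equation}

\emph{Step 3: regression within windows.} Call a group $I=I_i$ heavy if $|I|\ge\delta^{5/4}N$, and light otherwise. For a heavy group, \eqref{eq:noise} gives $X_{1,I}X_{1,I}^*\succeq c\delta^{5/4}\mathrm{Id}$. Let $\Pc_I$ project on the row space of $X_{1,I}$. Then $X_{1,I}^*F_{1,I}(\mathrm{Id}-\Pc_I)=\Delta_i(\mathrm{Id}-\Pc_I)$, and so \eqref{eq:Delta} implies
\[
\sum_{I\text{ heavy}}\|F_{1,I}(\mathrm{Id}-\Pc_I)\|^2\le C\delta^{1/4}.
\]
By \eqref{eq:noise}, we also have $\sum_{I\text{ light}}\|W_{1,I}\|^2\le C\delta^{1/4}$.

Define a step function $H^{(t)}(s)$ as follows. On a heavy window it equals $B_{1,I}X_{1,I}^*(X_{1,I}X_{1,I}^*)^{-1}$, and elsewhere it is the identity. Its norm is at most $C\delta^{-5/8}$. For a matrix function $H$, let $\Ec[H]$ be the matrix with columns $B_1e_j-H(s_j)X_1e_j$. The blocks of $\Ec[H^{(t)}]$ are $B_{1,I}(\mathrm{Id}-\Pc_I)$ on heavy groups and $-W_{1,I}$ on light groups. Writing $B_1=(B_1-F_1)+F_1$ on the heavy groups, we get, for every unit vector $v$,
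\begin{equation}\label{eq:pathwise}
\|v^*\Ec[H^{(t)}]\|\le\|v^*(B_1-F_1)\|+C\delta^{1/8}.
\end{equation}

\emph{Step 4: polynomials.} Average $H^{(t)}$ over $t\in[\delta,2\delta]$. By convexity, the average also satisfies \eqref{eq:pathwise}. Two points $s,s'$ fall in different windows only for a set of offsets of measure at most $|s-s'|$. So the average is Lipschitz, with a constant that depends on $\delta$ but not on $N$ or on the data.

Using Bernstein polynomials, approximate it within $\delta$ on $[0,C]$ by $\sum_{p\le d_0}H_ps^{2p}$. Here $d_0$ and a bound $C_0$ on the $\|H_p\|$ depend on $\delta$ but not on $N$ or on the data. The approximation changes $\Ec$ by at most $\delta\|X_1\|_F\le C\delta$. Thus the loss matrix
\[
L(H)=\Big(B_1-\sum_pH_pX_1G^p\Big)\Big(B_1-\sum_pH_pX_1G^p\Big)^*
\]
satisfies
\begin{equation}\label{eq:randomH}
L(H)\preceq(B_1-F_1)(B_1-F_1)^*+C\delta^{1/8}\,\mathrm{Id}
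\end{equation}
for some random $H=(H_p)$ bounded by $C_0$. Off the event of Step 1, set $H=0$.

\emph{Step 5: deterministic coefficients.} For fixed $H$, the matrix $L(H)$ is a quadratic expression in $H$. Its coefficients are $B_1B_1^*$, $B_1G^pX_1^*$ and $X_1G^pX_1^*$, with $p\le2d_0$. By unitary invariance of $W$, their joint law does not depend on $B^\circ\in\Oc_r$. By the Poincar\'e inequality, their entries have variance $O(1/N)$.

Hence $\bar L(H)=\E L(H)$, defined for deterministic $H$, satisfies $\E\sup_H\|L(H)-\bar L(H)\|\to0$, where the supremum is over coefficients bounded by $C_0$. Moreover $\bar L$ is convex for the order $\preceq$. Taking expectations in \eqref{eq:randomH} and applying Jensen's inequality,
\[
\bar L(\E H)\preceq\E(B_1-F_1)(B_1-F_1)^*+(C\delta^{1/8}+o(1))\,\mathrm{Id}.
\]
Choose $\delta$ small and multiply by $\Omega^{1/2}$ on both sides.
\end{proof}

\subsection{Proof of the lower bound}

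Let $u=\Jc(\Lambda_{N,r})^{-1}e_k$, extended by zero outside $\Lc_r$. For $|t|\le N^{-2/5}$, put $\theta(t)=\theta+tu/M$. Let $P(t)=I-\Pi(t)$ project on $\ran A(\theta(t))$. We move the signal by Kato's parallel transport, the unitary solution of
\[
\Vc'=(P'P-PP')\Vc,\qquad\Vc(0)=I .
\]
It satisfies $P(t)\Vc(t)=\Vc(t)P(0)$, $\|\Vc(t)-I\|\le C|t|$, and
\begin{equation}\label{eq:kato}
\Vc'(t)P(0)=P'(t)P(t)\Vc(t)=\Pi(t)D(t)\diag(u)A(\theta(t))^+\Vc(t).
\end{equation}
In particular $(\theta(t),\Vc(t)B^\circ)\in\Cc_r$ for every $B^\circ\in\Oc_r$.

Consider the family of laws of $\Sigma=\Vc(t)B^\circ+W$, with $B^\circ$ random as in \eqref{eq:v}. The posterior mean $F_t$ of $B^\circ$ is a function of $P(t)\Sigma$, and it has the same law as $F$. By \eqref{eq:kato}, the columns of $\Vc'(t)B^\circ$ lie in $\ran\Pi(t)$. The score of the family is therefore
\[
\frac{2N}{\sigma^2}\,\E\big[\langle\Sigma-\Vc(t)B^\circ,\Vc'(t)B^\circ\rangle\mid\Sigma\big]=\frac{2N}{\sigma^2}\,\langle\Pi(t)W,\Vc'(t)F_t\rangle .
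\]
Since $\Pi(t)W$ is independent of $F_t$, the Fisher information is $2N\sigma^{-2}\,\E\|\Vc'(t)F\|_F^2$.

The matrix \eqref{eq:kato} has rank at most $2r+1$ and is within $O(|t|)$ of its value at $t=0$. So, uniformly in $t$, the information equals
\[
\frac{2N}{\sigma^2}\big(u^T\Jc(\Lambda_{N,r})u+o(1)\big)=\frac{2N}{\sigma^2}\big(u_k+o(1)\big).
\]
We have $M(\theta_k(t)-\theta_k)=tu_k$, and estimators may be projected on the short arc described by $\theta_k(t)$. The van Trees inequality gives
\[
\sup_{\Cc_r}\Risk(\check\theta_k)\ge\frac{Nu_k^2}{2N\sigma^{-2}(u_k+o(1))+\pi^2N^{4/5}}=v_{N,r}-o(1).
\]
This is \eqref{eq:lower}.

\subsection{End of the proof of Theorem \ref{th:main}}

Let the true scene be an arbitrary sequence $(\theta',B')\in\Cc_r$, and write $B'=A(\theta')S'$. We write $\ell_N$ for any fixed power of $\log N$. In particular $C^d\le\ell_N$.

\emph{The good event.} By Theorem \ref{th:pilot}, with probability at least $1-N^{-10}$, the vector $h=M(\theta'-\tilde\theta)$ satisfies $\|h\|_\infty\le\ell_NN^{-1/2}$. Condition on such a $\Sigma^{(1)}$, and write $\Sigma^{(2)}=B'+W^{(2)}$. Then $X=\bar S+\Xi$, where $\bar S=\tilde A_R^+B'$ and $\Xi=\tilde A_R^+W^{(2)}$. By Lemma \ref{le:geom}(b), $\|\bar S-S_R'\|\le C\|h\|_\infty$.

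The matrices $\Xi$, $G$ and $\tilde\Pi W^{(2)}$ are independent, since they depend on the noise in three orthogonal subspaces. With probability $1-O(N^{-10})$, we have $\|G\|\le C$, and for all $p\le d$ the entries of
\[
\Xi G^p\bar S^*\qquad\text{and}\qquad\Xi G^p\Xi^*-\sigma_*^2\tr(G^p)\tilde\Omega
\]
are at most $\ell_NN^{-1/2}$ in modulus. This follows from Gaussian and Bernstein tail bounds, given $G$. These conditions define the good event, which depends only on $(\Sigma^{(1)},X,G)$. Its complement contributes $O(NM^2N^{-10})$ to the risk. We now work on it.

\emph{The estimated waveforms.} We have $\|X\|\le C$ and $\|\Psi-S_R'\Phi^*\|\le R\ell_NN^{-1/2}$. Let $\Pc=\Phi^\dagger\Phi$, an orthogonal projector. Since $\|\Phi^\dagger\|\le N^{1/8}$,
\begin{equation}\label{eq:Shat}
\|\hat S-S_R'\Pc\|\le N^{-1/4}.
\end{equation}
So $\hat S\hat S^*$ and $S_R'\hat S^*$ are both within $CN^{-1/4}$ of $S_R'\Pc S_R'^*$. Also $\|\Phi(I-\Pc)\|\le N^{-1/8}$. It follows that, for any matrix $H$ of bounded norm, which may be random,
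\begin{equation}\label{eq:oracle}
S_R'S_R'^*-\hat S\hat S^*\preceq(S_R'-H\Phi)(S_R'-H\Phi)^*+O(N^{-1/8})I .
\end{equation}
Taking $H\Phi=tX$ with $t$ small, as in \eqref{eq:linear}, gives $cI\preceq\hat S\hat S^*\preceq CI$. Thus Lemma \ref{le:inverse} applies to $u=\hat J^{-1}e_k$.

\emph{Expansion of the error.} By Lemma \ref{le:geom}(b), $\tilde\Pi B'$ is within $C\|h\|_\infty^2$ of $\tilde\Pi\tilde D\diag(h)S'$. Since $\|u\|_1\le C$,
\[
u^Tg=\Re\sum_{l\in\Lc_R}\sum_{j=1}^Ku_l\tilde\Gamma_{lj}h_j(S'\hat S^*)_{jl}+\zeta+O(\|h\|_\infty^2),\qquad\zeta=\Re\sum_{l\in\Lc_R}u_l[\tilde D^*\tilde\Pi W^{(2)}\hat S^*]_{ll}.
\]
In the terms with $j\in\Lc_R$, replace $S_R'\hat S^*$ by $\hat S\hat S^*$. By the Cauchy--Schwarz inequality in $j$, this costs $O(N^{-1/4}\|h\|_\infty)$. These terms then sum to $u^T\hat J(h_j)_{j\in\Lc_R}=h_k$.

For $j\notin\Lc_R$, we have $R\le(1+|j-l|)(1+|l-k|)$. By Lemmas \ref{le:decay} and \ref{le:inverse}, the remaining terms total at most
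\[
C\|h\|_\infty\sum_l|u_l|\Big(\sum_{j\notin\Lc_R}|\tilde\Gamma_{lj}|^2\Big)^{1/2}\le C\|h\|_\infty R^{-\gamma}\sum_l|u_l|(1+|l-k|)^\gamma=o(N^{-1/2}).
\]
Hence $M(\hat\theta_k-\theta_k')=u^Tg-h_k=\zeta+o(N^{-1/2})$, with a deterministic bound on the remainder.

Given $(\Sigma^{(1)},X,G)$, the variable $\zeta$ is centered Gaussian with variance $\frac{\sigma_*^2}{2N}u^T\hat Ju=\frac{\sigma_*^2}{2N}u_k$. As $c\le u_k\le C$, this proves the asymptotic normality. It also shows that
\begin{equation}\label{eq:risk}
\Risk(\hat\theta_k)=\tfrac{\sigma^2}{2}\,\E[u_k\mathbf 1_{\rm good}]+o(1).
\end{equation}

\emph{Comparison with $v_{N,r}$.} Choose $B^\circ\in\Oc_r$ within $N^{-1/4}$ of $B'$. Fix $\eta>0$, and take $d_0$ and $H_p$ from Proposition \ref{prop:denoise}. Let $G_r=\Sigma^{(2)*}\tilde P_r\Sigma^{(2)}$. The norms $\|\Sigma^{(2)}-(B^\circ+W)\|$ and $\|\tilde A-A\|$ tend to $0$ in probability. So the matrix $\Ec$ of that proposition is within $o_{\mathbb P}(1)$ of
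\[
S_r'-\sum_{p\le d_0}H_p\,\tilde A_r^+\Sigma^{(2)}G_r^p .
\]

The rows of $\tilde A_r^+\Sigma^{(2)}$ are rows of $X$. The projector $\tilde P_r-\tilde P_R$ has its range in the column space of $\tilde A_R^{+*}$, so $G_r=G+X^*EX$ with $\|E\|\le C$. Thus
\[
XG^pG_r=XG^{p+1}+(XG^pX^*E)X .
\]
By induction, each $XG_r^p$ with $p\le d_0$ has the form $H\Phi$ with $\|H\|$ bounded. Applying \eqref{eq:oracle} to the rows in $\Lc_r$, and then Proposition \ref{prop:denoise}, gives
\[
(\hat S\hat S^*)_{\Lc_r}\succeq\Lambda_{N,r}-(\eta+o_{\mathbb P}(1))I .
\]
Now $\|\tilde\Gamma-\Gamma\|\to0$ and $\Jc$ is monotone. So Lemma \ref{le:inverse} yields
\[
u_k\le[\Jc(\Lambda_{N,r})^{-1}]_{kk}+Cr^{-2\gamma}+C\eta+o_{\mathbb P}(1).
\]
Since $u_k$ is bounded and $\eta$ is arbitrary, \eqref{eq:risk} proves \eqref{eq:upper}. \qed

\section{Evaluation of the bound}\label{sec:formula}

Suppose that $K/N\to\kappa\in(0,1)$ and that the empirical law of the positive eigenvalues of $BB^*$ tends to $\mu$. Let $X$ be the $K\times N$ matrix $\Sigma$ written in an orthonormal basis of $\ran A$, and $B_X$ its mean. We recall three facts.
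\begin{itemize}
\item The eigenvalue law of $XX^*$ tends to a law $\nu$ \cite{DS1}. Its Stieltjes transform solves $m(z)=\int T(x,z)\,d\mu(x)$, where
\[
T(x,z)=\Big(\frac{x}{1+\sigma^2\kappa m(z)}-z(1+\sigma^2\kappa m(z))+\sigma^2(1-\kappa)\Big)^{-1}.
\]
\item The function $m$ extends continuously from the upper half-plane to $\mathbb R\setminus\{0\}$, where $\nu$ has density $f=\Im m/\pi$ \cite{DS2}.
\item For $\Im z>0$ and bounded deterministic vectors $w,w'$, almost surely $w^*\big((XX^*-z)^{-1}-T(B_XB_X^*,z)\big)w'\to0$ \cite{HLNV}.
\end{itemize}
We say that the signals are \emph{isotropic near $k$} if, for all fixed $p$ and $r$,
\[
A_r^+(BB^*)^pA_r^{+*}-\Big(\int x^p\,d\mu\Big)A_r^+A_r^{+*}\longrightarrow0 .
\]
This holds if all positive eigenvalues of $BB^*$ are equal. By concentration on the unitary group, it holds almost surely if the eigenvectors of $BB^*$ are Haar distributed in $\ran A$.

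\begin{theorem}\label{th:formula}
Assume \ref{A1} to \ref{A5}. Define a $K\times K$ matrix $\Lambda_N$ in either of the following cases.
\begin{enumerate}
\item[(i)] If $K/N\to0$, let $\Lambda_N=A^+\psi(BB^*)A^{+*}$, where $\psi(x)=x^2/(x+\sigma^2)$.
\item[(ii)] If $K/N\to\kappa\in(0,1)$, the law $\mu$ exists, and the signals are isotropic near $k$, let $\Lambda_N=\rho\,(A^*A)^{-1}$, with $\rho$ given by \eqref{eq:rho}.
\end{enumerate}
Then
\[
\limsup_{N\to\infty}\Big|v_{N,r}-\frac{\sigma^2}{2}[\Jc(\Lambda_N)^{-1}]_{kk}\Big|\le Cr^{-2\gamma}.
\]
\end{theorem}

In case (i), \eqref{eq:form} is the stochastic Cram\'er--Rao bound of \cite{SN} for the source covariance $SS^*$.

\begin{proof}
By Lemma \ref{le:inverse}, it suffices to show that $\Lambda_{N,r}-(\Lambda_N)_{\Lc_r}\to0$ for fixed $r$. We use the notation of the proof of Proposition \ref{prop:denoise}, and argue along subsequences.

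Consider the matrix-valued measure $\phi\mapsto\E X_1\phi(G)X_1^*$ and the probability measure $\phi\mapsto\E\tr\phi(G)$. We may assume that they converge, together with their moments, to compactly supported limits $\xi$ and $\tilde\nu$. Since $W_1$ is independent of $G$, we have $\xi\succeq\sigma^2\tilde\nu I$.

For deterministic $H_p$ and a unit vector $v$, put $y(x)=v-\sum_px^pH_p^*v$. Writing $B_1=X_1-W_1$ gives
\[
v^*\bar L(H)v\longrightarrow\int y^*\,d\xi\,y-2\sigma^2\Re\int y^*v\,d\tilde\nu+\sigma^2 .
\]
No estimator beats the posterior mean. By Proposition \ref{prop:denoise}, polynomials of bounded degree and bounded coefficients come arbitrarily close to it. So $v^*\E[(B_1-F_1)(B_1-F_1)^*]v$ tends to the infimum of the right-hand side over all polynomials $y$.

Polynomials are dense in $L^2(\Tr\xi)$. Let $\xi'$ be the density, with respect to $\tilde\nu$, of the absolutely continuous part of $\xi$. The minimizer is $y=\sigma^2\xi'^{-1}v$ on a set carrying $\tilde\nu$, and $y=0$ on the singular part. Therefore
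\begin{equation}\label{eq:general}
\E F_1F_1^*-B_1B_1^*\longrightarrow-\sigma^2I+\sigma^4\int\xi'(x)^{-1}\,d\tilde\nu(x).
\end{equation}
This formula holds for arbitrary signals. To find $\xi$, let $Q_1(z)$ be the near block of $(XX^*-z)^{-1}$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
X_1(G-z)^{-1}X_1^*=-I-(zQ_1(z))^{-1}.
\end{equation}

In case (i), $\tilde\nu=\delta_0$ and $\|XX^*-B_XB_X^*-\sigma^2I\|\to0$ in probability. The residue at $0$ of the limit of \eqref{eq:schur} shows that $\xi(\{0\})^{-1}=\lim U_1^*(BB^*+\sigma^2I)^{-1}U_1$. The claim follows from \eqref{eq:general}, because $x-\sigma^2+\sigma^4/(x+\sigma^2)=\psi(x)$.

In case (ii), $\tilde\nu=(1-\kappa)\delta_0+\kappa\nu$ by interlacing, and $Q_1(z)\to m(z)I$ by isotropy. So $\xi$ is a scalar measure with Stieltjes transform $-1-1/(zm(z))$. Its mass at $0$ is $(\int x^{-1}d\nu)^{-1}$. This mass is at least $\sigma^2(1-\kappa)$, so the integral is finite and $\nu(\{0\})=0$. Where $f(x)>0$, the density of $\xi$ is $f(x)/(x|m(x)|^2)$. Hence
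\[
\int\xi'^{-1}d\tilde\nu=(1-\kappa)^2\int x^{-1}d\nu+\kappa^2\int x|m(x)|^2d\nu .
\]
Since $B_1B_1^*\to(\int x\,d\mu)I$, \eqref{eq:general} gives $\E F_1F_1^*\to\rho I$.
\end{proof}

We finally compare with the classical bound. Let the vectors $As_n$ be independent with law $\mathcal{CN}(0,R_0)$, and let $K/N\to\kappa\in(0,1)$. Suppose that $R_0$ has range $\ran A$ and Haar distributed eigenvectors in that space. Suppose also that its positive eigenvalues stay in a compact subset of $(0,\infty)$ and have a limiting law $\mu_0$. Almost surely, the realized signals then fall under case (ii). The stochastic Cram\'er--Rao bound is \eqref{eq:form} with $\Lambda=A^+\psi(R_0)A^{+*}$. By isotropy and Lemma \ref{le:inverse}, this $\Lambda$ may be replaced by $\rho_0(A^*A)^{-1}$, where $\rho_0=\int\psi\,d\mu_0$. So, as $N\to\infty$ and then $r\to\infty$, the ratio of the minimax risk to the stochastic Cram\'er--Rao bound tends to $\rho_0/\rho$.

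\begin{proposition}\label{prop:gap}
We have $\rho\le\rho_0$, with equality if and only if $\mu_0$ is a point mass.
\end{proposition}
\begin{proof}
Let $\tau$ be $\mu_0$ shifted by $\sigma^2$, and put $\vartheta=\int t^{-1}d\tau(t)$. Then $\rho_0=\int x\,d\mu_0-\sigma^2+\sigma^4\vartheta$, and $\mu$ has the same mean as $\mu_0$. Here $XX^*$ is a sample covariance matrix with limiting population law $\tau$. So, by \cite{Sil},
\[
m(z)=\int\frac{d\tau(t)}{t\,w(z)-z},\qquad w(z)=1-\kappa-\kappa zm(z).
\]
Letting $z\to0$ gives $\int x^{-1}d\nu=\vartheta/(1-\kappa)$. Where $f(x)>0$, taking imaginary parts gives $\kappa x\int t\,|tw-x|^{-2}d\tau=1$. By the Cauchy--Schwarz inequality,
\[
|m(x)|^2\le\int\frac{t\,d\tau}{|tw-x|^2}\int\frac{d\tau}{t}=\frac{\vartheta}{\kappa x}.
\]
Equality holds only if $t/(tw-x)$ is $\tau$-almost surely constant, that is, exactly when $\tau$ is a point mass. So the bracket in \eqref{eq:rho} is at most $(1-\kappa)\vartheta+\kappa\vartheta=\vartheta$, with the same case of equality.
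\end{proof}

\begin{remark}
For one source of power $\lambda$, we have $\Gamma\to1/12$, and the bound is $6\sigma^2(\lambda+\sigma^2)/\lambda^2$ for every $\lambda>0$. In the same normalization, with $M/N\to c_*$ and $\lambda>\sigma^2\sqrt{c_*}$, G-MUSIC has asymptotic variance $6\sigma^2(\lambda+\sigma^2)/(\lambda^2-\sigma^4c_*)$ \cite{HLMNV,VML}. It is therefore inefficient at every fixed signal to noise ratio.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{le:decay}: decay of $\Gamma$}

Let $H$ be one of $A^*A$, $D^*A$, $A^*D$ and $D^*D$. Abel summation and Lemma \ref{le:geom}(a) give $|H_{jl}|\le C/|j-l|$ for $j\ne l$. Fix $j_0$, and put $x_j=1+|j-j_0|$ and $E=\diag(x_j^\gamma)$, with $\gamma\le1/8$.

We have $|j-l|\ge|x_j-x_l|$, and $|e^{\gamma s}-1|\le C\gamma|e^{s/4}-e^{-s/4}|$ for all real $s$. So the entries of $EHE^{-1}-H$ vanish when $x_j=x_l$, and are otherwise at most
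\[
C\,\frac{|(x_j/x_l)^\gamma-1|}{|x_j-x_l|}\le C\gamma\,\frac{(x_jx_l)^{-1/4}}{\sqrt{x_j}+\sqrt{x_l}} .
\]
Each integer occurs at most twice among the $x_l$. The Schur test with weights $x_l^{-1/2}$ therefore gives $\|EHE^{-1}-H\|\le C\gamma$.

For small $\gamma$, it follows that $E(A^*A)^{-1}E^{-1}$ is bounded. Since $\Gamma=D^*D-D^*A(A^*A)^{-1}A^*D$, we obtain $\|E\Gamma e_{j_0}\|\le\|E\Gamma E^{-1}\|\le C$. \qed

\subsection{Proof of Lemma \ref{le:inverse}: decay of the inverse information matrix}

We follow the usual proof of Wiener's lemma for matrix algebras; see \cite{Sun}. For a symmetric matrix $T$, let $\|T\|_{(\gamma)}=\max_j\sum_l|T_{jl}|(1+|j-l|)^\gamma$. This norm is submultiplicative and dominates $\|T\|$. Moreover $\|T^2\|_{(\gamma)}\le2\|T\|_{(\gamma)}\|T\|_{(0)}$. For every $x\ge1$,
\[
\|T\|_{(0)}\le\sqrt{2x+1}\,\|T\|+x^{-\gamma}\|T\|_{(\gamma)}.
\]
Optimizing in $x$ gives $\|T^2\|_{(\gamma)}\le C\|T\|^\beta\|T\|_{(\gamma)}^{2-\beta}$, with $\beta=2\gamma/(1+2\gamma)$.

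Let $J=\Jc(\Lambda)$. We have $cI\preceq J\preceq C_1I$, and $\|J\|_{(\gamma)}\le C$ by Lemma \ref{le:decay} and the Cauchy--Schwarz inequality. Put $T=I-J/C_1$, so that $\|T\|\le q$ for a constant $q\in(0,1)$. The numbers $b_i=q^{-2^i}\|T^{2^i}\|_{(\gamma)}$ satisfy $b_{i+1}\le Cb_i^{2-\beta}$. Hence $\log b_i\le C(2-\beta)^i$ and $\sum_i\|T^{2^i}\|_{(\gamma)}\le C$. Since $C_1J^{-1}=\prod_{i\ge0}(I+T^{2^i})$, we get $\|J^{-1}\|_{(\gamma)}\le C$. This is the first claim.

For the second, note that $[J^{-1}]_{kk}=\max_w(2w_k-w^TJw)$, and that the maximum is attained at $u$. Restricting $w$ to $\Lc_r$ gives $[\Jc(\Lambda_{\Lc_r})^{-1}]_{kk}$. If $w$ is the truncation of $u$ to $\Lc_r$, the loss is $(u-w)^TJ(u-w)\le Cr^{-2\gamma}$. \qed

\end{document}
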